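# Minimizing Volatility in Any Dimension: Near-Optimal Adjustment without Foresight

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker repeatedly picks an action from a convex feasible set in $\mathbb R^d$, knowing nothing about the sets to come. We measure volatility by quadratic variation at the least favorable sampling dates, and compare it with that of the best feasible path chosen in hindsight. We construct a policy whose volatility is at most $O(d\log^2(2d))$ times this benchmark, for every sequence of sets and every horizon. A factor of order $d$ is unavoidable, even when the sets are independent and their distributions are known. Over $T\le 2^{\sqrt d}$ periods, the optimal factor has exact order $\log T\cdot\log\min\{d,T\}$. Analogous results hold for every cost exponent $p>2$. Reference rules, which are optimal on the line, have no bounded guarantee in the plane. The results extend competitive convex body chasing from path length to volatility, and apply to price selection in multi-asset auctions.

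## 1 Introduction

A market that clears many goods at once need not determine a unique price vector. In batch auctions for portfolios (Budish et al., 2023), each order book leaves a convex set of clearing prices. The operator must choose one before seeing the next order book, and a poor choice creates price movements that the orders did not require.

Jantschgi, Nax, Pradelski and Pycia (2026) study this problem for one-dimensional actions and intervals that follow a known autoregressive law. Their optimal policy is a *Reference Rule*, which projects a target depending on the last action onto the feasible interval. They single out higher dimensions as an open direction and suggest that Reference Rules may do well there too. In practice the law of the constraints is also seldom known. We therefore ask: *How much excess volatility is unavoidable when feasible sets are multidimensional and nothing is known about their evolution?*

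**Illustrative example.** Suppose that the clearing prices of two assets form a line tangent to the unit circle, and that the point of tangency goes around the circle once every $n$ periods. Following that point is always feasible. The *Status Quo Rule* instead chooses the clearing price nearest to the last one. Each step is as short as possible, but the price spirals outward until it circles at a distance of order $n$. Its volatility then exceeds the necessary amount by a factor of order $n^2$.

### 1.1 Summary of Results

The *competitive ratio* of a policy is the worst-case ratio of its volatility to the least volatility attainable in hindsight.

Theorem 1 shows that the optimal ratio is bounded independently of the horizon and equals the dimension up to logarithmic factors. Theorem 2 gives its exact order for a wide range of finite horizons. In particular, the ratio for quadratic variation is $O(\log^2T)$ however many assets are traded. Proposition 1 shows that the Status Quo Rule has ratio one on the line, while every Reference Rule has an unbounded ratio in the plane.

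The closest earlier work concerns *convex body chasing* (Friedman and Linial, 1993), where the cost is the length of the path. Bubeck, Lee, Li and Sellke (2019) obtained the ratio $2^{O(d)}$. Argue et al. (2020) and Sellke (2020) improved it to $O(d)$, and Christianson (2026) proved a matching lower bound. These theorems do not control volatility, since converting between length and quadratic variation loses a factor $T$. To our knowledge, no horizon-independent ratio for volatility was known, even in the plane.

Our proofs use several ideas from that literature. The rule for raising and lowering a scale, and the passage to lower dimensions by mixing feasible paths, adapt Bubeck et al. (2019). Averaging solutions of a linearly perturbed hindsight problem follows Sellke (2020). Martínez-Rubio and Guzmán (2026) and Chen, Liang and Wang (2026) combine perturbation with regularization for nested sets. Regularizing conditional probabilities on a tree follows Coester and Lee (2019). Decomposing a path into step functions is standard in harmonic analysis (Hadac, Herr and Koch, 2009). The main new step is to show that only $O(d\log(2d))$ scales need to be paid for at any one time.

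## 2 The Model

### 2.1 Feasible Sets and Admissible Policies

The initial action is normalized to $P_0=0$. In period $t=1,2,\dots$, the decision maker sees a nonempty closed convex set $K_t\subset\mathbb R^d$. A *policy* chooses $P_t\in K_t$ as a function of $K_1,\dots,K_t$. We make no assumption on how the sets are generated.

### 2.2 Objective: Minimizing Volatility

Fix $p\ge2$, the leading case being $p=2$, and let $|\cdot|$ be the Euclidean norm. For a path $y$ on an interval $J$ of periods, define the seminorm
$$\|y\|_J=\max_{t_0<\dots<t_k\text{ in }J}\Big(\sum_{i=1}^k|y_{t_i}-y_{t_{i-1}}|^p\Big)^{1/p}.$$

**Definition 1 (Volatility).** The volatility of $y$ up to period $T$ is its $p$-variation $V_T(y)=\|y\|_{[0,T]}^p$. The benchmark is
$$\mathrm{OPT}_T=\min\{V_T(y):y_0=0,\ y_t\in K_t\text{ for }1\le t\le T\}.$$

Volatility bounds the period-by-period adjustment cost $\sum_t|P_t-P_{t-1}|^p$, as well as that cost at any other sampling frequency.

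Allowing all sampling dates makes the comparison with hindsight meaningful. Suppose that $K_t=\mathbb R$ for $t<T$, and that $K_T$ is $\{1\}$ or $\{-1\}$ with equal probability. Every policy pays at least $1$ in expectation. A clairvoyant can drift to the final point at period-by-period cost $T^{1-p}$, but its volatility is still $1$.

**Definition 2 (Competitive Ratio).** For $T\le\infty$, let $\rho_p(d,T)$ be the infimum of the numbers $\rho$ for which some policy satisfies $V_t(P)\le\rho\,\mathrm{OPT}_t$ for every sequence of sets and every finite $t\le T$.

Throughout, $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $p$. We write $\ell=\log(2d)$.

## 3 The Cost of Not Knowing Future Constraints

**Theorem 1 (A Horizon-Independent Guarantee).** *For every $d\ge1$,*
$$d\lesssim\rho_2(d,\infty)\lesssim d\log^2(2d),$$
*and for $p>2$,*
$$d\lesssim\rho_p(d,\infty)\lesssim d\log(2d).$$
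*The upper bounds are attained by deterministic policies. The lower bounds hold even if the sets are independent with known distributions, the policy may randomize, and it is charged only its period-by-period adjustment costs.*

**Proof Outline and Intuition.** The formal proof is in Appendices B.1 and B.3.

1. **Layers.** A path is a sum of step functions, one for each size of movement. A convex program can track these layers online, at a cost proportional to their number. This number grows with the horizon.
2. **One band of layers per dimension.** At a given scale, either all paths of low volatility are close together, or two of them are far apart. In the first case the layer is unnecessary. In the second, a small admixture of those two paths moves a competing path into a hyperplane. This can happen only $d$ times in succession, and each occurrence uses $O(\ell)$ layers.
3. **Averaging.** The right hyperplanes are known only in hindsight, so the program also chooses weights on a tree of candidates. Convexity of $K_t$ keeps the resulting action feasible.
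4. **The lower bound.** Each of $d/2$ pairs of coordinates produces surprises at its own time scale. A clairvoyant absorbs all of them in one smooth motion, while a policy pays for each separately. ◇

### 3.1 Finite Horizons

**Theorem 2 (Sharp Dependence on the Horizon).** *For all $d,T\ge2$,*
$$\rho_2(d,T)\lesssim\log T\cdot\log\min\{d,T\},\qquad \rho_p(d,T)\lesssim\log T\quad(p>2).$$
*The first bound is tight up to a constant when $d\ge4$ and $T\le2^{\sqrt d}$. The second is tight up to a constant when $T\le2^d$.*

**Proof Outline and Intuition.** Only $O(\log T)$ layers matter, so the tree can be dropped (Appendix B.2). For $p=2$, movements in neighboring layers can reinforce each other, which produces the second logarithm. Appendix B.3 shows that this reinforcement can be forced. ◇

Volatility is thus much easier to control than path length over moderate horizons. When $T=d$, its ratio is of order $\log^2d$, whereas the ratio for length is at least $\sqrt d$ (Friedman and Linial, 1993).

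### 3.2 The Limits of Reference Rules

A Reference Rule sets $P_t=\Pi_{K_t}(r(P_{t-1}))$, where $r$ is a fixed function and $\Pi$ is Euclidean projection. The Status Quo Rule has $r(x)=x$.

**Proposition 1.** *For $d=1$, the Status Quo Rule has $V_T(P)=\mathrm{OPT}_T$. For $d\ge2$, the competitive ratio of every Reference Rule grows at least linearly in $T$. It remains unbounded if the rule is charged only its period-by-period adjustment costs.*

The proof is in Appendix B.4. The first claim is a version of the familiar optimality of lazy paths on the line (see Ghomrasni and Łochowski, 2013).

## 4 Applications

### 4.1 Multi-Asset Auctions

Let $K_t$ be the set of clearing prices in the $t$-th auction. An exchange can come within a factor $O(\min\{d\ell^2,\ell\log T\})$ of the least volatile sequence of clearing prices for the realized order books. It needs no model of order flow. By Proposition 1, projecting the previous price vector gives no such guarantee for general convex sets.

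### 4.2 Endogenous Feasibility

Suppose that $K_t=AP_{t-1}+Z_t$, where the convex sets $Z_t$ are exogenous and $A$ is a known matrix of operator norm $\alpha<1$. Apply Theorem 1 to select $\zeta_t\in Z_t$, and set $P_t=AP_{t-1}+\zeta_t$.

Since $P_t=\sum_jA^j\zeta_{t-j}$, we have $\|P\|\le\|\zeta\|/(1-\alpha)$. Any alternative course of action $y$, facing the constraints that it would itself have generated, gives a selection $y_t-Ay_{t-1}\in Z_t$ of seminorm at most $(1+\alpha)\|y\|$. The guarantee therefore holds against all such alternatives, with an extra factor $((1+\alpha)/(1-\alpha))^p$.

## 5 Outlook

We leave open the logarithmic gaps in Theorem 1, exponents $1<p<2$, and costs that are not powers. The policy of Theorem 2 averages solutions of convex programs with $O(dT\log T)$ variables. The policy of Theorem 1 uses an exponentially large tree and, for an infinite horizon, a compactness argument. It would be valuable to find a simple rule with the same guarantee and to study its incentive properties.

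## Appendix A: Additional Results

### A.1 Gluing and Decomposing Paths

Volatility is superadditive: $\sum_i\|F\|_{J_i}^p\le\|F\|_J^p$ whenever the intervals $J_i\subset J$ overlap at most in endpoints. The next lemma is a partial converse.

**Lemma 1.** *If the intervals $J_i$ partition $J$, then*
$$\|F\|_J^p\lesssim\sum_i\Big(\|F\|_{J_i}^p+\max_{J_i}|F|^p\Big).$$

*Proof.* Fix sampling dates. Increments inside $J_i$ contribute at most $\|F\|_{J_i}^p$. Each $J_i$ contains at most two endpoints of the other increments. ∎

A *scale* is an integer power of two. For a path $F$ and a scale $\delta$, the *held path* $F^{[\delta]}$ starts from $0$ and is reset to $F_t$ whenever $|F_t-F^{[\delta]}_{t-1}|>\delta$. It depends only on the history of $F$ and stays within $\delta$ of $F$. On any interval $J$ it is reset at most $1+\|F\|_J^p/\delta^p$ times.

We write $\mathrm{TV}(f)$ for the length of a path $f$ extended by zero outside its interval.

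**Lemma 2.** *Let $F$ be a path on $J$ that changes value at most $n$ times. Let $D=\max|F|$, and let $\delta_0$ be a scale. Then $F=\sum_\delta F^\delta$, summed over the scales $\delta_0\le\delta\le\max\{\delta_0,D\}$, where $|F^\delta|\le4\delta$ and*
$$\sum_\delta\delta^{p-1}\mathrm{TV}(F^\delta)\lesssim D^p+(n+1)\delta_0^p+\log(2+D/\delta_0)\,\|F\|_J^p .$$

*Proof.* Since $F^{[\delta]}=0$ for $\delta\ge D$,
$$F=(F-F^{[\delta_0]})+\sum_{\delta_0\le\delta<D}(F^{[\delta]}-F^{[2\delta]}).$$
The first term is bounded by $\delta_0$ and changes only when $F$ does. Assign it to scale $\delta_0$. The term with index $\delta$ is bounded by $3\delta$ and changes $O(1+\|F\|_J^p/\delta^p)$ times. Summing over $\delta$ gives the claim. ∎

### A.2 Normalizing the Benchmark

**Lemma 3.** *Fix $T<\infty$. Suppose that a rule selects $P_t\in K_t$ from the history whenever $t\le T$ and $\mathrm{OPT}_t\le1$, and that $V_T(P)\le B$ whenever $\mathrm{OPT}_T\le1$. Then $\rho_p(d,T)\lesssim B$. If the same $B$ works for every $T$, then $\rho_p(d,\infty)\lesssim B$.*

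*Proof.* Padding a history with copies of $\mathbb R^d$ shows that $V_t(P)\le B$ whenever $\mathrm{OPT}_t\le1$. For $i\in\mathbb Z$, let $P^{(i)}$ be the rule rescaled by $2^i$ and run on the whole history. Choose $P_t=0$ while $\mathrm{OPT}_t=0$. Choose $P_t=P^{(i)}_t$ on the interval $J_i$ where $2^{i-1}<\mathrm{OPT}_t^{1/p}\le2^i$. The path $P^{(i)}\mathbf 1_{J_i}$ has seminorm $O(2^iB^{1/p})$. Summing this geometric series gives $V_t(P)\lesssim B\,\mathrm{OPT}_t$.

For the last claim, fix a free ultrafilter on the horizons $T$. After each finite history, the actions of the finite-horizon policies lie in a compact subset of $K_t$. Their limits along the ultrafilter define a policy satisfying the same inequalities. ∎

## Appendix B: Proofs

### B.1 Proof of the Upper Bounds in Theorem 1

By Lemma 3, we may fix $T\ge2$ and assume $\mathrm{OPT}_T\le1$. Let $\varepsilon$ be the largest scale not exceeding $c/d$, where $c\le1/32$ depends only on $p$ and is fixed in Step 3. Thus $\log(1/\varepsilon)\asymp\ell$. Fix also a scale $\eta\le\varepsilon/T$. All balls $B(b,r)$ are closed.

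**Step 1: The Tree of Anchors.**

A *node* $u$ has an affine subspace $H_u$, a center $b_u\in H_u$, a radius $r_u$ that is a scale, and an interval of periods in which it is alive. Its feasible sets are
$$K_t^u=K_t^{\mathrm{parent}(u)}\cap H_u\cap B(b_u,r_u).$$
The root is alive on $[1,T]$ and has $H_u=\mathbb R^d$, $b_u=0$, $r_u=1$ and $K^u_t=K_t\cap B(0,1)$. A path is *$u$-feasible* if it lies in $K^u_t$ in each of its periods.

*1.1 Phases.* Each node runs a sequence of *phases*. A phase $(s,a,R)$ has an opening period $s$, an anchor $a$ and a scale $R$.

If $K^u_t$ is empty, the node closes any open phase. Otherwise it opens $(t,b_u,r_u)$ if no phase is open, and then tests the open phase $(s,a,R)$ as follows.

* **Test (i).** Is there a $u$-feasible path $z$ on $[s,t]$ with $\|z\|\le R$ and $|z_t-a|\le20R$? If not, the phase *expands*: it is replaced by $(t,a,\min\{2R,r_u\})$. If so, choose such a $z$ by a fixed rule. When $R\le\eta$, the phase now *serves* $t$. When $R>\eta$, go to test (ii).
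* **Test (ii).** Is there a $u$-feasible path $z'$ on $[s,t]$ with $\|z'\|\le2R$ and $|z'_t-z_t|=5R$? If so, the phase serves $t$. If not, it *contracts*: it is replaced by $(t,z_t,R/2)$.

Testing continues until some phase serves $t$. This takes finitely many rounds. Indeed, all anchors lie in $H_u\cap B(b_u,r_u)$, so a phase opened at $t$ with $R=r_u$ passes (i). After a contraction the anchor lies in $K^u_t$, so (i) cannot fail again in that period, and the scale can only fall until it reaches $\eta$.

Let $a^u_t$ be the anchor of the phase serving $t$, or $b_u$ if $K^u_t$ is empty. Phases with $R\le\eta$ are *terminal*.

*1.2 Children.* A nonterminal phase has children, which are alive in the periods that it serves. Put $v=\varepsilon^2R$. Take a $v$-net of $H_u\cap B(a,R/\varepsilon)$ and an $\varepsilon$-net of the unit vectors parallel to $H_u$. For each pair $(b,e)$ from these nets, there is a child with subspace $\{x\in H_u:e\cdot(x-b)=0\}$, center $b$ and radius $4v$.

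The nets can be chosen so that a phase has at most $N=(9/\varepsilon^4)^d$ children. Hence $\log N\lesssim d\ell$. If $\dim H_u=0$, test (ii) always fails and only terminal phases serve. The nodes alive in a period therefore form a finite tree of depth at most $d$.

*1.3 Offsets.* The *offset* of the root is $o^u_t=a^u_t$. For every other node, let $\bar a^u$ be the path $a^u$ held at scale $\varepsilon^2r_u$, and put $o^u=a^u-\bar a^u$. Then
$$|o^u_t|\le\varepsilon^2r_u\qquad(u\ne\text{root}).\tag{1}$$
The tree and the offsets in period $t$ depend only on $K_1,\dots,K_t$.

**Step 2: Anchors Follow Every Feasible Path.**

An *assignment* $(u,J,y)$ consists of a node $u$, an interval $J$ on which it is alive, and a $u$-feasible path $y$ on $J$. Its *size* is $W=\|y\|_J+r_u$.

For a phase $E$ of $u$ that serves some period of $J$, let $J_E$ be the periods of $J$ that it serves. Write $a_E$ and $R_E$ for its anchor and scale, and let $D_E=\max_{J_E}|y_t-a_E|$. Call $E$ *far* if $D_E>R_E/\varepsilon$, and *near* otherwise. We claim that
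$$\sum_ER_E^p\lesssim W^p,\qquad \|a^u\|_J\lesssim W,\qquad \sum_{E\text{ far}}R_E^p\lesssim\varepsilon^pW^p,\qquad \sum_{E\text{ near}}D_E^p\lesssim\ell W^p.\tag{2}$$

*2.1 Blocks.* List the phases from the one serving $\min J$ to the one serving $\max J$, including those that serve no period. The *span* of a phase runs from its opening to its closing period, truncated at $\max J$. Spans overlap only in endpoints, and all but the first lie in $J$.

Cut the list into *blocks* after each contraction. Within a block the anchor is constant, and the scale doubles until it reaches $r_u$. In particular, the scales below $r_u$ in a block are distinct.

Suppose that a phase of scale $R_0$ and span $S\subset J$ contracts in period $t$. For $0\le\lambda\le R_0/(R_0+\|y\|_S)$, the path $(1-\lambda)z+\lambda y$ is $u$-feasible and has seminorm at most $2R_0$. None of these paths passes (ii), so
$$|y_t-z_t|\le5R_0+5\|y\|_S .$$

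Consider a block $\beta$ other than the first two. Let $R_0$ and $S$ belong to the contracting phase just before it. Let $w_\beta$ be the seminorm of $y$ on the union of $S$ and the spans in $\beta$. Throughout the spans in $\beta$, its anchor $a_\beta$ satisfies
$$|y_t-a_\beta|\le5R_0+6w_\beta.\tag{3}$$
For the first two blocks put $w_\beta=r_u$. Each step of $y$ is covered at most twice, so $\sum_\beta w_\beta^p\lesssim W^p$.

*2.2 The sum of the scales.* Every expanding phase in $\beta$ has $R\le w_\beta$. This is clear in the first two blocks. In the others, $y$ fails test (i), so either its seminorm on the span exceeds $R$ or $|y_t-a_\beta|>20R$. In the latter case, (3) and $R_0\le2R$ give $10R<6w_\beta$.

The expanding phases of $\beta$ with $R<r_u$ therefore contribute $O(w_\beta^p)$ to $\sum R^p$. For an expanding phase with $R=r_u$, other than the first phase, $y$ has seminorm above $r_u$ on the span, because $|y_t-a_\beta|\le2r_u$. Thus all expanding phases together contribute $O(W^p)$.

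A contraction lowers $R^p$ by a fixed fraction, and an expansion multiplies it by at most $2^p$. By telescoping, the contracting phases also contribute $O(W^p)$. The last phase contributes at most $r_u^p$. This proves the first bound in (2), even for the sum over all listed phases.

*2.3 The remaining bounds.* Let $D_\beta$ be the largest $D_E$ in $\beta$, or zero if $\beta$ serves no period. It is at most $2r_u$ in the first two blocks and is bounded by (3) in the others. Hence $\sum_\beta D_\beta^p\lesssim W^p$. Lemma 1, applied to $y-a^u$ and the partition into blocks, gives $\|a^u\|_J\lesssim W$.

A far phase in $\beta$ has $R_E<\varepsilon D_\beta<r_u$. These scales are distinct, so their $p$-th powers sum to $O(\varepsilon^pD_\beta^p)$.

Near phases with $D_E\le2R_E$ contribute $O(W^p)$ to the last sum in (2). The other near phases in $\beta$ have distinct scales $R_E<\min\{r_u,D_\beta\}$, and $D_E\le\min\{D_\beta,R_E/\varepsilon\}$. They contribute $O(\ell D_\beta^p)$. This proves (2).

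**Step 3: Removing One Dimension.**

We split an assignment $(u,J,y)$ into assignments to children of $u$. This construction uses hindsight and enters only the analysis.

*3.1 Mixing.* For a phase $E$ with $R=R_E$, take the paths $z$ and, if $E$ is nonterminal, $z'$ from the tests in the last period of $J_E$. Let $y^E=y$ if $E$ is near, and $y^E=z$ if it is far. On $J_E$, put $g=y^E$ if $E$ is terminal. Otherwise put
$$g=(1-2\varepsilon)y^E+\varepsilon(z+z'),\qquad \nu=\varepsilon(z'-z).$$
In the nonterminal case, convexity and the tests give
$$g_t+\lambda\nu_t\in K^u_t\ \text{ for }|\lambda|\le1,\qquad|\nu_t|\ge2\varepsilon R,\qquad\|\nu\|_{J_E}\le3\varepsilon R .$$

The paths $z$ and $z'$ stay within $27R$ of $a_E$. So $D'_E=\max_{J_E}|g-a_E|$ satisfies
$$D'_E\le R_E/\varepsilon,\qquad\sum_E(D'_E)^p\lesssim\ell W^p.\tag{4}$$
Moreover, $\|g\|_{J_E}\le\|y\|_{J_E}+R\,\mathbf 1_{\{E\text{ far}\}}+3\varepsilon R$. Minkowski's inequality and (2) yield
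$$\Big(\sum_E\|g\|_{J_E}^p\Big)^{1/p}\le\|y\|_J+O(\varepsilon W).\tag{5}$$

*3.2 Moving into a hyperplane.* For nonterminal $E$, divide $J_E$ into *pieces*. A new piece starts as soon as $g$ or $\nu$ is more than $v=\varepsilon^2R$ from its value at the start of the current piece. The number of pieces is at most
$$1+\big(\|g\|_{J_E}^p+\|\nu\|_{J_E}^p\big)/v^p.\tag{6}$$

For a piece $J'$ starting at $\sigma$, choose a child $u'$ with $|b-g_\sigma|\le v$ and $\big|e-\nu_\sigma/|\nu_\sigma|\big|\le\varepsilon$. On $J'$ we then have $|g_t-b|\le2v$ and $\big|e-\nu_t/|\nu_t|\big|\le2\varepsilon$.

Let $Q_tx=x-\nu_t(e\cdot x)/(e\cdot\nu_t)$ be the projection onto $e^\perp$ along $\nu_t$. It differs from the orthogonal projection by an operator of norm $|\nu_t/(e\cdot\nu_t)-e|\le3\varepsilon$. Its norm is therefore at most $1+3\varepsilon$. Define
$$y'_t=b+Q_t(g_t-b)=g_t+\lambda_t\nu_t .$$
Here $|\lambda_t|\le2v/(\varepsilon R)\le1$ and $|y'_t-b|\le4v$. So $(u',J',y')$ is an assignment. Since $Q_t$ fixes $y'_t-y'_s$ and annihilates $\nu_t$,
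$$y'_t-y'_s=Q_t\big(g_t-g_s+\lambda_s(\nu_t-\nu_s)\big).$$
Consequently $\|y'\|_{J'}\le(1+3\varepsilon)(\|g\|_{J'}+\|\nu\|_{J'})$.

Now sum over all pieces of all phases. By (2), (5) and (6), there is $C\ge1$, depending only on $p$ and not on $c$, such that
$$\Big(\sum\|y'\|_{J'}^p\Big)^{1/p}\le\|y\|_J+C\varepsilon W,\qquad\Big(\sum r_{u'}^p\Big)^{1/p}\le C\|y\|_J+C\varepsilon W.\tag{7}$$
In particular, the sizes $W'$ of the new assignments satisfy $\sum(W')^p\lesssim W^p$.

*3.3 Iteration.* Assign an optimal hindsight path to the root on $[1,T]$. It is feasible for the root because $\mathrm{OPT}_T\le1$. Split recursively.

Let $\mathsf y_k$ and $\mathsf r_k$ be the $\ell_p$-sums of $\|y\|_J$ and of $r_u$ over the assignments at depth $k$. Both are at most $1$ for $k=0$. By (7),
$$\mathsf y_{k+1}\le\mathsf y_k+C\varepsilon(\mathsf y_k+\mathsf r_k),\qquad\mathsf r_{k+1}\le C\mathsf y_k+C\varepsilon(\mathsf y_k+\mathsf r_k).$$
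Fix $c$ so that $Cc\le1/2$. Induction gives
$$\mathsf y_k\le(1+5C^2\varepsilon)^k,\qquad \mathsf r_k\le4C(1+5C^2\varepsilon)^k.$$
Both are $O(1)$ for $k\le d$. Hence
$$\sum_{\text{all assignments}}W^p\lesssim d.\tag{8}$$

**Step 4: A Cheap Plan.**

Let $\Delta$ be the set of scales in $[\varepsilon^4\eta,2/\varepsilon]$. A *state* in period $t$ is a pair $(\mu,f)$ of the following kind.

* The weights $\mu(u)\ge0$ vanish on nodes that are not alive. The root has weight $1$. A node with living children has the sum of their weights.
* The layers $f=(f^\delta)_{\delta\in\Delta}$ are vectors in $\mathbb R^d$ with $|f^\delta|\le21\delta$.

A *plan* $\pi$ up to period $t$ is a sequence of states $\pi_\tau=(\mu_\tau,f_\tau)$ such that
$$Y_\tau(\pi):=\sum_u\mu_\tau(u)\,o^u_\tau+\sum_{\delta}f^\delta_\tau\in K_\tau\qquad(1\le\tau\le t).$$
We set $\pi_0=0$ and $Y_0=0$. Plans form a compact convex set. Define a norm $M$ and a convex cost $\mathcal C_t$ by
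$$M(\mu,f)=\sum_ur_u^p|\mu(u)|+\sum_\delta\delta^{p-1}|f^\delta|,$$
$$\mathcal C_t(\pi)=V_t(Y(\pi))+44\sum_{\tau=1}^tM(\pi_\tau-\pi_{\tau-1}).$$
We construct a plan $\hat\pi$ with
$$\mathcal C_T(\hat\pi)\lesssim d\ell.\tag{9}$$

*4.1 Weights.* The assignments from Step 3.3 that contain period $t$ form a chain, with nodes $u_0,\dots,u_m$ and serving phases $E_0,\dots,E_m$. Only $E_m$ is terminal. Give weight $1$ to these nodes and $0$ to all others. Each assignment contributes at most $2r_u^p$ to the movement of the weights in the norm $M$. The total is $O(d)$ by (8).

*4.2 The path.* Let $\hat y_t$ be the value $g_t$ of the last assignment in the chain, and let $\hat y_0=0$. Then $\hat y_t\in K_t^{u_m}\subset\dots\subset K_t^{u_0}\subset K_t$.

Fix sampling dates. An increment starting at date $0$ contributes at most $1$. Charge every other increment to the deepest assignment that contains both its dates.

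Consider one assignment. On its terminal phases, $\hat y=g$. On a piece assigned to $u'$, we have $|\hat y-g|\le2r_{u'}$, and the piece contains at most two endpoints of the increments charged to this assignment. The charge is therefore $O(\|g\|_J^p+\sum r_{u'}^p)$.

Lemma 1 applied to $g-a^u$, together with (2), (4) and (5), gives $\|g\|_J^p\lesssim\ell W^p$. By (7) and (8), $V_T(\hat y)\lesssim d\ell$.

*4.3 Layers.* For a nonterminal phase $E$ of an assignment, define $F^E_t=\bar a^{u'}_t-a_E$ on $J_E$, where $u'$ is the child assigned in period $t$. Telescoping along the chain gives
$$\hat y_t=\sum_{k=0}^mo^{u_k}_t+\sum_{k=0}^{m-1}F_t^{E_k}+(\hat y_t-a_t^{u_m}).\tag{10}$$
By (4), the last term has norm at most $\eta/\varepsilon\le1/T$. Put it in the layer of scale $\eta/\varepsilon$, at movement cost $O(T^{1-p})$.

We decompose each $F^E$ by Lemma 2, with $\delta_0=\varepsilon^2r_{u'}=4\varepsilon^4R_E$. On a piece $J'$ whose assignment has size $W'$, the bound (2) gives $\|a^{u'}\|_{J'}\lesssim W'$. Hence, on this piece:

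* $\bar a^{u'}$ is reset $O((W'/\delta_0)^p)$ times;
* $\|\bar a^{u'}\|_{J'}\le\|a^{u'}\|_{J'}+\delta_0\lesssim W'$;
* $|\bar a^{u'}-g|\le2r_{u'}$.

Lemma 1 applied to $F^E+a_E-g$ now gives
$$\|F^E\|_{J_E}^p\lesssim\|g\|_{J_E}^p+\sum_{J'\subset J_E}(W')^p.$$
Also $\max|F^E|\le D'_E+2r_{u'}\le2R_E/\varepsilon$. So $F^E$ splits into layers with scales in $[4\varepsilon^4R_E,\,2R_E/\varepsilon]$, whose movement cost is at most a constant times
$$(D'_E)^p+\ell\,\|g\|_{J_E}^p+\ell\sum_{J'\subset J_E}(W')^p .$$
These costs sum to $O(\ell W^p)$ over one assignment, and to $O(d\ell)$ overall.

Let $f^\delta$ be the sum of all layers of scale $\delta$. Along a chain, $R_{E_{k+1}}\le4\varepsilon^2R_{E_k}\le\varepsilon R_{E_k}$. Thus at most five of the $F^{E_k}$ use any one scale, and $|f_t^\delta|\le5\cdot4\delta+\delta=21\delta$. By (10), we have a plan with $Y(\hat\pi)=\hat y$. This proves (9).

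**Step 5: The Policy.**

*5.1 The regularizer.* Let $q=1+1/\log N$, and write $|\cdot|_q$ for the $\ell_q$ norm. For a nonnegative vector $x$ with at most $N$ entries, put $\psi(x)=|x|_q^2/|x|_1$, with $\psi(0)=0$. This function is positively homogeneous. Its partial derivatives lie in $[-1,2]$, so it is $2$-Lipschitz for $|\cdot|_1$.

We use the uniform convexity of $\ell_q$ (Ball, Carlen and Lieb, 1994): for $1<q\le2$ and $0\le\lambda\le1$,
$$\lambda|\alpha|_q^2+(1-\lambda)|\alpha'|_q^2-|\lambda\alpha+(1-\lambda)\alpha'|_q^2\ge(q-1)\lambda(1-\lambda)|\alpha-\alpha'|_q^2 .$$
Our choice of $q$ gives $|\cdot|_1\le3|\cdot|_q$. So for probability vectors $\alpha,\alpha'$ and masses $m,m'\ge0$,
$$\psi(m\alpha)+\psi(m'\alpha')-2\psi\Big(\frac{m\alpha+m'\alpha'}2\Big)\gtrsim\frac{\min\{m,m'\}}{\log N}\,|\alpha-\alpha'|_1^2.\tag{11}$$

For a phase $E$ with children, let $\mu_E$ be the vector of their weights and $r_E$ their common radius. Let $\theta=(\theta_\delta)_{\delta\in\Delta}$ have independent components, each uniform on the unit ball of $\mathbb R^d$. Define
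$$\Psi_\theta(\mu,f)=\sum_Er_E^p\,\psi(\mu_E)+\sum_\delta\big(\delta^{p-2}|f^\delta|^2+\delta^{p-1}\theta_\delta\cdot f^\delta\big).$$
This function is convex, vanishes at $0$, and is $43$-Lipschitz for $M$ on the set where $\mu\ge0$ and $|f^\delta|\le21\delta$.

*5.2 The action.* In period $t$, let $\pi^{t,\theta}$ minimize
$$G_t(\pi)=\mathcal C_t(\pi)+\Psi_\theta(\pi_t)$$
over plans up to $t$. Such plans exist by Step 4. Write $\omega_t(\theta)$ for the minimum, with $\omega_0=0$. The policy chooses
$$P_t=\mathbb E_\theta\,Y_t(\pi^{t,\theta}).$$
We show next that this is well defined. It depends only on the history, and it lies in $K_t$ by convexity.

*5.3 Comparing two periods.* Fix $\theta$ and $0\le s\le t$. Let $\pi=(\mu,f)$ be optimal for period $s$, and let $\pi'=(\mu',f')$ be optimal for period $t$. Put $\gamma(\theta)=\omega_t(\theta)-\omega_s(\theta)$.

Superadditivity and the Lipschitz bound give
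$$G_t(\pi')\ge G_s(\pi')+|Y_t(\pi')-Y_s(\pi')|^p+M(\pi'_t-\pi'_s).$$
Optimality of $\pi$ gives
$$G_s(\pi')-G_s(\pi)\ge G_s(\pi')+G_s(\pi)-2G_s\big((\pi+\pi')/2\big).$$
Combining these with (11) and the convexity of $\mathcal C_s$, we obtain
$$\begin{aligned}\gamma\gtrsim{}&|Y_t(\pi')-Y_s(\pi')|^p+M(\pi'_t-\pi'_s)\\&+\sum_\delta\delta^{p-2}|f'^\delta_s-f^\delta_s|^2+\frac1{\log N}\sum_Er_E^p\,m_E\,|\alpha_E-\alpha'_E|_1^2.\end{aligned}\tag{12}$$
Here $E$ ranges over the phases with living children in period $s$. The vectors $\alpha_E,\alpha'_E$ are the normalizations of $\mu_{s,E},\mu'_{s,E}$, and $m_E$ is the smaller of their two masses. Terms with $m_E=0$ are zero.

Taking $s=t$ in (12) shows that all minimizers have the same final layers and, by induction down the tree, the same final weights. By compactness, this final state is continuous in $\theta$. So $P_t$ is well defined. By the envelope theorem, $\omega_t$ is continuously differentiable, and
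$$\nabla_{\theta_\delta}\gamma=\delta^{p-1}\xi^\delta,\qquad\text{where }\xi^\delta=f'^\delta_t-f^\delta_s.\tag{13}$$

**Step 6: Bounding the Movements of the Policy.**

Fix $s<t$ and let $h=(\mathbb E\gamma)^{1/p}$. If $h=0$, then (12) gives $P_t=P_s$. So assume $h>0$, and write
$$Y_t(\pi')-Y_s(\pi)=\big[Y_t(\pi')-Y_s(\pi')\big]+\sum_u(\mu'_s-\mu_s)(u)\,o_s^u+\sum_\delta(f'^\delta_s-f^\delta_s).\tag{14}$$
The first term is $O(\gamma^{1/p})$ by (12).

*6.1 Changes of weights.* Let $X=\sum_Er_E|\mu_{s,E}-\mu'_{s,E}|_1$. If $E$ is a phase of node $u$, then $r_E\le r_u/2$ and
$$|\mu_{s,E}-\mu'_{s,E}|_1\le m_E|\alpha_E-\alpha'_E|_1+|\mu_s(u)-\mu'_s(u)| .$$
The root has the same weight in both plans. Multiplying by $r_E$ and summing therefore gives
$$X\le\sum_Er_Em_E|\alpha_E-\alpha'_E|_1+X/2.$$
Now $\sum_Em_E\le d$ and $|\alpha_E-\alpha'_E|_1\le2$. Since $p\ge2$, Hölder's inequality and (12) give
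$$X^p\lesssim d^{p-1}\gamma\log N\lesssim d^p\ell\,\gamma.$$
By (1), the second term of (14) has norm at most $\varepsilon^2X\lesssim\gamma^{1/p}$.

*6.2 Changes of layers.* The layers with $\delta\le h$ contribute $O(h)$ to (14). For the others, (12) gives
$$\sum_{\delta>h}|f'^\delta_t-f'^\delta_s|\lesssim h^{1-p}\gamma.$$
Taking expectations in (14) and using Jensen's inequality,
$$|P_t-P_s|\lesssim h+\sum_{\delta>h}|\mathbb E\xi^\delta|.\tag{15}$$
Since $|f'^\delta_t-f'^\delta_s|\le42\delta$, inequality (12) also gives
$$\sum_\delta\delta^{p-2}\,\mathbb E|\xi^\delta|^2\lesssim h^p.\tag{16}$$
If $p>2$, then $|\mathbb E\xi^\delta|\lesssim h(h/\delta)^{p/2-1}$, and the sum in (15) is $O(h)$.

*6.3 The quadratic case.* Let $p=2$ and $\delta>h$. Put
$$\kappa=(h/\delta)^{2/3},\qquad\chi=\min\{1,(1-|\theta_\delta|)/\kappa\}.$$
The function $\chi$ vanishes on the unit sphere, and $\gamma\ge0$. Integration by parts in $\theta_\delta$, using (13), gives
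$$|\mathbb E[\chi\xi^\delta]|=\delta^{-1}|\mathbb E[\gamma\nabla\chi]|\le h^2/(\kappa\delta).$$
The event $\chi\ne1$ has probability at most $d\kappa$. By Cauchy–Schwarz and (16), $|\mathbb E[(1-\chi)\xi^\delta]|\lesssim h\sqrt{d\kappa}$. Together,
$$|\mathbb E\xi^\delta|\lesssim h\sqrt d\,(h/\delta)^{1/3}.$$

The scales $\delta>d^2h$ thus contribute $O(h)$ to (15). There are $O(\min\{\ell,|\Delta|\})$ scales of $\Delta$ between $h$ and $d^2h$. By Cauchy–Schwarz and (16), they contribute $O\big(h\sqrt{\min\{\ell,|\Delta|\}}\big)$.

*6.4 Conclusion.* Let $\Gamma=\min\{\ell,|\Delta|\}$ if $p=2$, and $\Gamma=1$ if $p>2$. We have shown that, for all $s<t$,
$$|P_t-P_s|^p\lesssim\Gamma\,(\mathbb E\omega_t-\mathbb E\omega_s).$$
This telescopes along any sampling dates. The Lipschitz bound on $\Psi_\theta$ gives $\omega_T\le2\mathcal C_T(\hat\pi)$. Therefore
$$V_T(P)\lesssim\Gamma\,\mathcal C_T(\hat\pi).\tag{17}$$
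By (9), this is $O(d\ell^2)$ for $p=2$ and $O(d\ell)$ for $p>2$, independently of $T$. Lemma 3 completes the proof. ∎

### B.2 Proof of the Upper Bounds in Theorem 2

Again assume $\mathrm{OPT}_T\le1$. Define plans as in Step 4, but let the tree consist of the root alone, with offset zero. Let $\Delta$ be the set of scales in $[\delta_0,1]$, where $\delta_0$ is the largest scale not exceeding $1/T$. Then $|\Delta|\lesssim\log T$.

Lemma 2, applied to an optimal hindsight path, gives a plan with $\mathcal C_T(\hat\pi)\lesssim\log T$. Steps 5 and 6 apply unchanged, with the terms involving children absent. Inequality (17) and Lemma 3 give both bounds. ∎

### B.3 Proof of the Lower Bounds in Theorems 1 and 2

**Step 1: The Environment.**

Fix integers $n,m\ge1$, with $n=1$ if $p>2$. Work in dimension $2nm$ with horizon $T=(2n)^m$. Take an orthonormal basis $e_{k,i}$, where $0\le k<m$ and the index $i$ is read modulo $2n$. Put $T_k=(2n)^k$.

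Draw independent uniform signs $\sigma_{k,i}$ for the integers $n\le i\le T/T_k$. Define
$$K_t=\{x:\ x\cdot e_{k,i}=\sigma_{k,i}T_k^{1/p}\text{ for all such }(k,i)\text{ with }t=iT_k\}.$$
These sets are independent across periods.

**Step 2: The Cost of Any Policy.**

If $t=iT_k$, the sign $\sigma_{k,i}$ is independent of $P_{t-1}$. Hence $\mathbb E|(P_t-P_{t-1})\cdot e_{k,i}|^p\ge T_k$. Each $k$ has at least $T/(2T_k)$ indices $i$. Since $|x|^p\ge\sum_j|x_j|^p$ for $p\ge2$,
$$\mathbb E\sum_{t=1}^T|P_t-P_{t-1}|^p\ge mT/2 .$$

**Step 3: The Hindsight Path.**

Let $L=\log(1+n)$ and $\varphi(x)=\max\{0,\,1-\log(1+|x|)/L\}$. Then $\varphi(0)=1$, and $\varphi(x)=0$ for $|x|\ge n$. So the path
$$y_t=\sum_kT_k^{1/p}\sum_i\sigma_{k,i}\,\varphi(t/T_k-i)\,e_{k,i}$$
starts at $0$ and is feasible.

For $\kappa>0$ and $\kappa'=\min\{\kappa,n\}$,
$$|\varphi(x+\kappa)-\varphi(x)|\le\frac1L\log\Big(1+\frac{\kappa'}{1+\min\{|x|,|x+\kappa|\}}\Big).$$
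Consequently
$$\sum_{i\in\mathbb Z}|\varphi(x+\kappa-i)-\varphi(x-i)|^2\le\frac4{L^2}\sum_{j\ge1}\log^2(1+\kappa'/j)\lesssim\frac{\min\{\kappa^2,\kappa,n\}}{L^2}.$$
The last step uses $\log(1+x)\le x$ and $\int_0^\infty\log^2(1+\kappa'/x)\,dx\lesssim\kappa'$.

At most two indices $i$ contribute to any one coordinate of $y_{t+h}-y_t$. Therefore
$$|y_{t+h}-y_t|^2\lesssim L^{-2}\sum_kT_k^{2/p}\min\{(h/T_k)^2,\ h/T_k,\ n\}.$$

Let $p=2$. The terms with $T_k\ge h$ sum to $O(h)$. The term with the largest $T_k<h$ is at most $h$. Each earlier term is at most $nT_k=T_{k+1}/2$, so these also sum to $O(h)$. Thus $|y_{t+h}-y_t|^2\lesssim h/L^2$, and $\mathrm{OPT}_T\lesssim T/L^2$.

For $p>2$ and $n=1$, the sum is $O(h^{2/p})$, and $\mathrm{OPT}_T\lesssim T$.

**Step 4: Choice of Parameters.**

In both cases, the ratio is at least a constant times $m\log^2(1+n)$. The construction embeds in any larger dimension and horizon.

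Taking $n=1$ and $m=\min\{\lfloor d/2\rfloor,\lfloor\log_2T\rfloor\}$ gives
$$\rho_p(d,T)\gtrsim\min\{d,\log T\}\qquad(d,T\ge2).$$
For $d=1$, the trivial bound $\rho_p\ge1$ suffices. This proves the lower bounds in Theorem 1, and in Theorem 2 for $p>2$.

Finally, let $p=2$, $d\ge4$ and $2\le T\le2^{\sqrt d}$. Take
$$n=\big\lfloor\min\{\sqrt d,T\}/2\big\rfloor,\qquad m=\lfloor\log T/\log(2n)\rfloor.$$
Then $2nm\le d$ and $(2n)^m\le T$, while $m\log^2(1+n)\gtrsim\log T\cdot\log\min\{d,T\}$. ∎

### B.4 Proof of Proposition 1

**Step 1: The Line.**

Take sampling dates for the Status Quo path. Without lowering the sum, we may start at date $0$, discard zero increments, and merge consecutive increments of equal sign.

Now process the increments in order. Move the end of each rising increment to the first period at which the path attains its maximum over that increment, and treat falling increments symmetrically. No increment shrinks.

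The path has just moved up at the end of each rising increment, so it sits at the lower endpoint of $K_t$. At the end of each falling increment it sits at the upper endpoint. Every feasible path therefore has increments at least as large on the same dates.

**Step 2: Rules Other Than the Status Quo.**

Suppose that $r(z)\ne z$ for some $z$. Alternate the set $\{z\}$ with a cube containing $z$ and $r(z)$. The rule pays $|r(z)-z|^p$ in every period after the first, while $\mathrm{OPT}_T\le|z|^p$.

**Step 3: The Status Quo Rule in the Plane.**

Identify a plane with $\mathbb C$ and translate so that $P_0=1$. Let $n\ge8$ be even, $h=2\pi/n$ and $y_t=e^{ith}$. Let $K_t$ be the tangent to the unit circle at $y_t$. For $T=2n^2$, the path $y$ has diameter $2$ and length $O(n)$, so $\mathrm{OPT}_T\lesssim n$.

Write $P_t=y_t(1+is_t)$. Projection gives $s_0=0$ and $s_t=s_{t-1}\cos h-\sin h$. Hence
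$$s_t=-(1-\cos^th)\cot(h/2).$$
For $t\ge n^2$ we have $\cos^th\le e^{-2\pi^2}$, so $-s_t\gtrsim n$. Since $y_{t+n/2}=-y_t$, each of the $2n$ half-turns between periods $n^2$ and $2n^2$ moves $P$ by a distance of order $n$. Thus $V_T(P)\gtrsim n^{p+1}$, and the ratio is at least of order $n^p\asymp T^{p/2}$.

Appending the set $\{y_T\}$ forces a single step that costs order $n^p$, while the benchmark remains $O(n)$. The ratio is therefore also unbounded for period-by-period costs. ∎
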